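\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Sc}{\mathcal S}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Exact camouflaging by mirrors\\ and perfect retroreflectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A body with mirror surface cannot preserve the directions of all incident light rays. We prove that it is enough to give up an arbitrarily small pair of opposite spherical caps of directions. Any bounded object in $\R^d$, $d\ge2$, can be surrounded by a bounded system of countably many flat mirrors so that almost every ray with direction outside the caps avoids the object, makes finitely many reflections, and leaves in exactly its original direction. In the class of fractal bodies, this answers the question of Plakhov and Roshchina on zero resistance in a set of directions of positive measure. In the same class we construct perfect retroreflectors, which exactly reverse almost every ray that hits them.
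\end{abstract}

\section{Introduction}

\subsection{Preliminary notes}

An object seen against a distant landscape gives itself away by changing the directions of light rays. A stage magician can hide it from one point of view with a few mirrors. Can mirrors hide it exactly from nearly all points of view at once? The opposite wish is just as natural: to build an ideal cat's eye, which sends every ray back in the direction it came from. Both are questions about billiards in the exterior of a bounded set.

Aleksenko and Plakhov \cite{AP} found bodies that have zero resistance, and bodies that are invisible, in one direction. Plakhov and Roshchina \cite{PR11} did the same for two directions and proved that no body has zero resistance in all directions. They asked whether invisibility or zero resistance is possible in a set of directions of positive measure. Later constructions use \emph{fractal bodies}, made of infinitely many pieces. They give three directions in space \cite{PR13} and finitely many directions in the plane \cite{P18}. For planar piecewise smooth bodies, infinitely many directions of invisibility are impossible \cite{PR19}. The papers \cite{P17,PR25} bound from below the index of visibility, which is the resistance integrated over all directions. As for retroreflectors, several asymptotically perfect families are known \cite{BKMP,P11}, but to our knowledge no bounded perfect one has been found.

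Here we solve the zero resistance problem and the retroreflector problem for fractal bodies, in every dimension. In particular, all of the visibility required by the estimates of \cite{P17,PR25} can be concentrated in an arbitrarily small set of directions.

Sections~\ref{s:form} and~\ref{s:res} contain the definitions and statements. The two main theorems are proved in Sections~\ref{s:cloak} and~\ref{s:retro}. An elementary construction of sets with small projections is postponed to the Appendix.

\subsection{Mathematical formulation}\label{s:form}

An oriented line in $\R^d$, $d\ge2$, is a pair $\ell=(v,y)$, where $v\in S^{d-1}$ is its direction and $y\in v^\perp$ is its point nearest to the origin. We use the distance $|v-v'|+|y-y'|$ and the measure $d\mu=dv\,dy$. This measure is invariant under isometries of $\R^d$ and under the reversal $\ell\mapsto\ell^*=(-v,y)$. The \emph{shadow} $\sh E$ of a set $E\subset\R^d$ is the set of lines meeting $E$.

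A \emph{box} is a closed solid rectangular parallelepiped in any position. A \emph{finite body} is a finite union of disjoint boxes. A \emph{ray} is a billiard trajectory coming from infinity, and we identify it with its incoming line. A reflection is \emph{regular} if it is transversal and occurs at an interior point of a facet. A ray is \emph{regular} if it meets the body only at regular reflections and makes finitely many of them.

By a \emph{fractal body} we mean a compact set $D=Z\cup Q_1\cup Q_2\cup\cdots$ such that
\begin{itemize}
\item the $Q_j$ form a nonempty, at most countable family of disjoint boxes;
\item $Z$ is compact, $\mu(\sh Z)=0$, and the family of boxes is locally finite outside $Z$;
\item almost every ray avoids $Z$ and is regular.
\end{itemize}
Thus almost every ray is an ordinary billiard trajectory, which stays at a positive distance from the set where the mirrors accumulate.

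Let $(v^+,y^+)$ be the outgoing line of the ray $(v,y)$. The \emph{resistance} of $D$ in the direction $v$ and the \emph{index of visibility} of $D$ are
$$
R(D,v)=\frac12\int_{v^\perp}|v^+-v|^2\,dy,\qquad \mathcal R(D)=\int_{S^{d-1}}R(D,v)\,dv .
$$
The body has \emph{zero resistance} in the direction $v$ if $v^+=v$ for almost all $y$. It \emph{leaves no trace} \cite{AP} if, in addition, the map $y\mapsto y^+$ preserves Lebesgue measure, and it is \emph{invisible} if $y^+=y$. We call $D$ a \emph{perfect retroreflector} if $v^+=-v$ for almost every ray that hits $D$.

\subsection{Results}\label{s:res}

We start with the known obstruction, stated in the present setting.

\begin{theorem}[Plakhov and Roshchina \cite{PR11}]\label{t1}
No fractal body has zero resistance in almost all directions.
\end{theorem}

The phase volume argument applies without change. Take a ball $B\supset D$. The integral of the lengths of the rays inside $B$ is at most $|S^{d-1}|\,|B\setminus D|$. If $v^+=v$, the length of a ray is at least its displacement along $v$, which is half the sum of the chords cut by $B$ on its incoming and outgoing lines. Since scattering preserves $\mu$, the integral of this half-sum is $|S^{d-1}|\,|B|$, a contradiction.

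The main results of this paper are the following two theorems.

\begin{theorem}\label{t2}
Let $\Sigma=-\Sigma$ be a closed proper subset of $S^{d-1}$, let $K\subset\R^d$ be a cube, and let $\ve_0>0$. There is a fractal body $D$, with $K$ as one of its boxes, such that almost every ray $(v,y)$ with $v\in\Sigma$ avoids $K$ and satisfies
$$
v^+=v,\qquad |y^+-y|<\ve_0 .
$$
The ratio of the diameters of $D$ and $K$ is bounded in terms of $\Sigma$ only. In almost every direction $v\in\Sigma$ the body has zero resistance and leaves no trace.
\end{theorem}

\begin{theorem}\label{t3}
For every cube $K\subset\R^d$ and every open set $O\supset K$ there is a fractal body $D$, $K\subset D\subset O$, which is a perfect retroreflector.
\end{theorem}

By Theorem~\ref{t1}, the condition $\Sigma\ne S^{d-1}$ in Theorem~\ref{t2} is necessary. Since the rays in question never touch $K$, the cube can be replaced with any object inside it.

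\begin{remark}
Theorem~\ref{t2} restores directions exactly and positions up to $\ve_0$. It does not give $y^+=y$, so it does not settle the invisibility part of the question in \cite{PR11}. We also make no claim about bodies with finitely many smooth pieces.
\end{remark}

\begin{remark}
Both bodies are obtained by successive corrections. The difficulty is that a mirror added to correct some rays spoils others. We therefore use clouds of mirrors that reflect a prescribed set of lines and are missed by nearly all other lines. They come from the Venetian blind method, which underlies the theorems of Davies \cite{Da} and Falconer \cite{Fa}.

The closest optical precursor is due to Burdzy and Kulczycki \cite{BK}. They built planar mirror systems that are approximately invisible, and systems that redirect light from one direction while casting a small shadow in most others. A connection between reflectors and Falconer's theorem was also noted in \cite{ABS}. The random routing in Section~\ref{s:route} borrows the idea of random intermediate points from Valiant and Brebner \cite{VB}.
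\end{remark}

\section{Proof of Theorem \ref{t2}}\label{s:cloak}

All balls are closed. The \emph{core} of a ball is the concentric ball of half the radius, and $E_\delta$ is the closed $\delta$-neighbourhood of $E$. The letters $C,c$ denote positive constants that may change from line to line. Null sets of lines are discarded when convenient.

\subsection{Auxiliary results on shadows}

The following lemma is proved in the Appendix.

\begin{lemma}\label{l:blind}
Let $P,V\subset S^{d-1}$ be nonempty compact sets, and suppose that each $v\in V$ lies in a linear hyperplane disjoint from $P$. There is $c>0$ such that for every $\ve>0$ the unit ball contains finite families of balls of the following two kinds.
\begin{enumerate}
\item[(a)] The balls have a common radius $r$, there are at least $cr^{1-d}$ of them, and no line with direction in $P$ meets two of them.
\item[(b)] Every line with direction in $P$ passing within distance $c$ of the origin meets the core of one of the balls.
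\end{enumerate}
In both cases, the lines with directions in $V$ that meet a ball of the family have measure less than $\ve$.
\end{lemma}

Part (b) gives a finite version of Davies' theorem.

\begin{lemma}\label{l:cover}
Let $X$ be a compact set of lines meeting the core of a ball $b$, and let $\ve>0$. There are finitely many balls in $b$ such that each line of $X$ meets the core of one of them, and the shadow of their union has measure at most $C\mu(X)+\ve$. Here $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Assume that $b$ is the unit ball. Take a maximal $\al$-separated subset $\{(v_i,y_i)\}$ of $X$. As $\al\to0$, it has at most $C\al^{2-2d}(\mu(X)+o(1))$ elements. For every line of $X$ there is $i$ such that the line meets $B(y_i,\al)$ and has direction in $P_i=\{v:|v-v_i|\le\al\}$.

Lemma~\ref{l:blind}(b) applies to $P_i$ and $V_i=\{v:\min|v\pm v_i|\ge2\al\}$. Cover $B(y_i,\al)$ by finitely many balls of radius $c\al$ centred in it, with $c$ from that lemma. At each centre put a copy of the family from the lemma, scaled by $\al$. These copies catch the required lines and lie in $B(y_i,2\al)$. Their joint shadow has measure at most $C\al^{2d-2}$ in the directions outside $V_i$, and can be made arbitrarily small in the directions of $V_i$. Now sum over $i$.
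\end{proof}

Part (a) gives mirrors that act only on prescribed lines. A \emph{tile} is a closed $(d-1)$-dimensional cube.

\begin{lemma}\label{l:select}
Let $Y$ be a compact subset of a hyperplane $H$. Let $A$ be a measurable set of lines crossing $H$ transversally at points of $Y$, invariant under reversal and under reflection in $H$. For every $\ve>0$ there are finitely many disjoint tiles in $Y_\ve$, parallel to $H$, such that outside a set of lines of measure less than $\ve$:
\begin{itemize}
\item a line not in $A$ meets no tile;
\item a line in $A$ meets exactly one tile, and so does its reflection in that tile.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H=\{x_d=0\}$. In this proof we ignore orientations and write $[y,p]$ for the line $\{(y+zp,z):z\in\R\}$, where $y,p\in\R^{d-1}$. Reflection in $\{x_d=z\}$ takes $[y,p]$ to $[y+2zp,-p]$. Discarding a set of small measure, assume that $|p|\ge c_0$ on $A$, where $0<c_0<1$. Split $A$ according to the value of $y$ into finitely many sets $A^k$, on each of which $y$ varies by less than $c_0\ve$.

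Fix $\eta>0$. A \emph{cluster} consists of a finite family $T$ of disjoint tiles in $Y_\ve$ parallel to $H$ and a set $G$ of positive measure contained in some $A^k$. We require that each line of $G$ meets exactly one tile of $T$, that its reflection in this tile belongs to $G$, and that
$$
\mu(\sh T\setminus G)\le\eta\,\mu(G).
$$
Choose a maximal collection of clusters in which the sets $G$ are disjoint and tiles of different clusters lie in different hyperplanes. It is countable. We claim that its sets $G$ cover almost all of $A$.

Suppose that $A'=A^k\setminus\bigcup G$ has positive measure. Let $y^\perp$ be the component of $y$ orthogonal to $p$. Reflection in the tiles is a measure preserving involution of each $G$, and it changes $(y^\perp,p)$ to $(y^\perp,-p)$. Reflection in $H$ does the same for $A^k$. Hence the distribution of $(y^\perp,p)$ on $A'$ is symmetric under $p\mapsto-p$. It follows that $A'$ contains two of its density points $[y_1,p]$ and $[y_2,-p]$ with $y_1^\perp=y_2^\perp$. These lines meet at a point $x$, and $\dist(x,Y)<\ve$.

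Let $u,u'$ be directions of the two lines, chosen to be mirror images of each other. They are not parallel. Let $P$ be the union of the caps of angular radius $\al$ about $u$ and $u'$. Let $V$ consist of the directions making an angle at least $(1+\sigma)\al$ with each of $\pm u,\pm u'$.

For fixed $\sigma\in(0,1)$ and small $\al$, Lemma~\ref{l:blind} applies. Indeed, let $v\in V$. One of the projections of $u,u'$ onto $v^\perp$, say that of $u'$, has length at least $c$, and the other has length at least $\sin((1+\sigma)\al)$. Within a small angle, depending only on $\sigma$, of the latter projection there is a unit vector $n\perp v$ with $|\langle n,u'\rangle|\ge c(\sigma)$. Both $|\langle n,u\rangle|$ and $|\langle n,u'\rangle|$ then exceed $\sin\al$, so $n^\perp$ misses $P$.

Inscribe a tile parallel to $H$ in each ball given by Lemma~\ref{l:blind}(a). Denote this family by $T$ and its total area by $|T|$. Let $G_0$ be the set of lines with directions in $\pm P$ that meet $T$. Each of them meets exactly one tile, and its reflection is again in $G_0$. In any set $\Theta$ of directions, the shadow of $T$ has measure at most $|T|\int_\Theta|v_d|\,dv$, with equality for $\Theta=\pm P$. The shadow in the directions of $V$ can be made arbitrarily small while $|T|$ stays bounded below. Thus, taking $\sigma$ small, for every small $\al$ we can arrange that
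$$
\mu(\sh T\setminus G_0)\le\tfrac12\eta\,\mu(G_0),\qquad \mu(G_0)\ge c|T|\al^{d-1}.
$$
These inequalities are unchanged by homotheties and translations.

Scale $T$ by $\al$ and translate it by a uniformly random vector in $B(x,\al)$. A given line meets the resulting family $T$ with probability at most $C|T|\al^{1-d}$. The set $G_0$ lies within distance $C\al$ of our two density points, and there the complement of $A'$ has measure $o(\al^{2d-2})$. So the expectation of $\mu(G_0\setminus A')/\mu(G_0)$ tends to zero with $\al$. Choose a translation for which this ratio is small and the hyperplanes of the tiles are new. Let $G$ consist of the lines of $G_0\cap A'$ whose reflections are in $A'$. Then $(T,G)$ is a cluster, contrary to maximality. The claim is proved.

Finally, keep finitely many clusters whose sets $G$ nearly cover $A$, and put $W=\bigcup(\sh T\setminus G)$. Then $\mu(W)\le\eta\mu(A)$. The exceptional lines are the uncovered lines of $A$, the lines of $W$, and the lines of $\bigcup G$ whose reflections are in $W$. Their measure is as small as we wish.
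\end{proof}

\subsection{Replacing virtual mirrors with real ones}

Let $M$ be a finite body. The components of the sets $\ell\setminus M$, with their orientations, are called \emph{free segments}. They inherit a measure from $\mu$. The billiard map from a free segment to the next one is injective and measure preserving, and the bounded free segments have finite total measure. Hence almost every ray makes finitely many reflections. Almost every ray is also regular, since the lines meeting a face of codimension two form a null set.

For a compact set $E$ disjoint from $M$, let $\Phi_M(E)$ be the measure of the free segments meeting $E$. We use the following immediate properties:
\begin{itemize}
\item $\Phi_M$ is subadditive, vanishes on finite sets, and $\Phi_M(E_\delta)\to\Phi_M(E)$ as $\delta\to0$;
\item $\mu(\sh E)\le\Phi_M(E)$, with equality if $E$ lies in a ball disjoint from $M$;
\item the rays of $M$ that meet $E$ have measure at most $\Phi_M(E)$.
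\end{itemize}

A \emph{path} over $M$ is an oriented polygonal line with finitely many vertices, coming from and going to infinity, that meets $M$ only at regular reflections. These vertices are \emph{real}, and the others are \emph{virtual}. The direction changes at each vertex, so there is a unique hyperplane reflecting the line of one leg to the line of the next. The \emph{holonomy} of the path is the product of the linear parts of these reflections.

Two legs \emph{overlap} if they share a segment, regardless of orientation. A \emph{scheme} $\Sc$ is a measurable family of paths in which no two legs overlap, the incoming lines form a bounded set, and only finitely many sequences of hyperplanes occur. Sets of paths are measured by their incoming lines. Let $\tau(\Sc)$ be the integral over $\Sc$ of the number of virtual vertices.

\begin{lemma}\label{l:real}
Let $\Sc$ be a scheme over $M$ whose virtual vertices lie in an open set $O$, and let $\ve>0$. There is a finite body $N\subset O\setminus M$ with the following properties.
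\begin{enumerate}
\item[(i)] Outside a set of measure $\ve$, each path is \emph{followed} by the ray of $M\cup N$ with the same incoming line. This means that the ray is regular, has the same number of vertices, and corresponding vertices are $\ve$-close and have parallel hyperplanes. Real vertices stay on the same facets of $M$, and virtual ones correspond to points of $N$.
\item[(ii)] $\Phi_M(N)\le4\tau(\Sc)+\ve$. Outside a set of measure $\ve$, every line meeting $N$ contains a leg of $\Sc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Group the paths by their sequences of hyperplanes and by the types of their vertices. Let $H_1,\dots,H_k$ be the distinct hyperplanes of virtual vertices. Discard a set of small measure so that the incoming lines of each group form a compact set, no leg is parallel to any $H_i$, and no vertex lies on any $H_i$ other than its own hyperplane. The sets $Y_i$ of virtual vertices on $H_i$ are then compact and disjoint from each other and from $M$. Let $A_i$ be the set of lines, with both orientations, that carry the legs adjacent to these vertices. We have $\sum\mu(A_i)\le4\tau(\Sc)$. Since legs do not overlap,
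\begin{quote}
$(*)$ if a leg lies on a line $\ell\in A_i$, then the point $\ell\cap H_i$ is either a virtual endpoint of this leg or lies outside the closed leg.
\end{quote}

Apply Lemma~\ref{l:select} to each $A_i$, with an error $\eta$ tending to zero, and regard all the tiles as mirrors. On the nonexceptional lines of $A_i$, reflection in the tiles is injective and measure preserving. It differs from reflection in $H_i$ by a translation of length at most $2\eta$.

Fix a group of paths, and let $\ell_j$ be the line of the $j$th leg. We show by induction that, outside a set of measure $o(1)$, the ray follows the path up to the start of this leg and continues along an $O(\eta)$-translate $\ell_j^\eta$ of $\ell_j$, and that the map from the incoming line to $\ell_j^\eta$ is injective and measure preserving.

Suppose this holds for $j$. Outside a set of measure $o(1)$ the line $\ell_j^\eta$ is then nonexceptional and belongs to the same sets $A_i$ as $\ell_j$. To see the second assertion, approximate the indicator of $A_i$ in $L^1$ by a continuous function. So $\ell_j^\eta$ meets one tile near $\ell_j\cap H_i$ for each $i$ with $\ell_j\in A_i$, and no other tiles. By $(*)$ and the stability of regular reflections, outside a further set of measure $o(1)$ the next collision is the prescribed one, or there is none if the leg is the last. This completes the induction.

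For the union of the tiles, $\Phi_M$ is at most $\sum\mu(A_i)+o(1)$, since the number of free segments on a line is bounded in terms of $M$. Fix a small $\eta$ and thicken the tiles to disjoint boxes. If the boxes are thin enough, (i) and (ii) hold.
\end{proof}

\subsection{Rerouting a small set of rays}\label{s:route}

Let $\Om=-\Om$ be a nonempty open set of directions, and let $U$ be an open set disjoint from a finite body $M$. An \emph{$\Om$-chain} is a finite polygonal line that avoids $M$, has its vertices in $U$, and has its edge directions in $\Om$. The edges may leave $U$. We say that $U$ is \emph{$\Om$-linked} over $M$ if any two of its points are joined by such a chain.

\begin{lemma}\label{l:link}
A connected open set disjoint from $M$ is $\Om$-linked, by chains lying inside it. If $U$ is $\Om$-linked over $M$, then the following hold.
\begin{enumerate}
\item[(a)] If $U$ has finitely many components, it is $\Om_i$-linked for three disjoint sets $\Om_1,\Om_2,\Om_3$ whose closures lie in $\Om$.
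\item[(b)] If $N\subset U$ is a finite body, then $U\setminus N$ is $\Om$-linked over $M\cup N$.
\item[(c)] Let $E\subset U$ be compact with finitely many components, and let $\ve>0$. There is a bounded $\Om$-linked open set $W\supset E$ with finitely many components such that $\overline W\subset U$ and $\Phi_M(\overline W)<\Phi_M(E)+\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Om$ contains a basis and its negative, nearby points are joined by short chains. This gives the first assertion. For (a), join the components by finitely many chains, using at least one edge. Perturb the vertices to get three copies with no parallel edges in different copies, and take small symmetric neighbourhoods of the three sets of directions. For (b), each box of $N$ has a connected collar in $U\setminus N$, and a chain meeting the box can be diverted through the collar. For (c), join the components of $E$ by finitely many chains, add their vertices to $E$, and take a small neighbourhood.
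\end{proof}

Fix finitely many disjoint bounded open sets of lines $\A_i$, called \emph{cells}, with union $\A$. Two sets $B^-,B^+\subset\A$ are \emph{balanced} if, for each $i$ and almost every $v$, the sets $\{y:(v,y)\in B^\pm\cap\A_i\}$ have equal measure.

Suppose we are given a finite body $M$, a bounded set $U$ that is $\Om$-linked over $M$, a compact set $F$, and finitely many balls in $U\setminus F$, called \emph{ports}. The sets $M$ and $F$ may be empty. A \emph{lead} of a line $\ell$ is an initial part of the ray $\ell$ of $M$ that makes only regular reflections, avoids $F$, has no direction in $\Om$, and ends with a full chord of a port meeting the core of that port.

\begin{lemma}\label{l:route}
There are $\kappa>0$ and an integer $k$, depending only on $M,U,\Om,F$ and the ports, with the following property. Let $B^\pm$ be balanced sets of measure at most $\kappa$. Suppose that leads, with a bounded number of reflections and no overlapping legs, are measurably assigned to the lines of $B^-$ and of $(B^+)^*$. Let $N\subset F\setminus M$ be a finite body whose shadow in the directions of $\Om$ has measure at most $\kappa$.

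Then for every $\ve>0$ there is a scheme over $M\cup N$ of measure greater than $\mu(B^-)-\ve$ in which each path
\begin{itemize}
\item has identity holonomy and joins a line of $B^-$ to a line of $B^+$ in the same cell;
\item consists of an initial part of a lead, an $\Om$-chain with at most $k$ vertices, and a reversed initial part of a lead.
\end{itemize}
\end{lemma}

\begin{proof}
Below, $s\to0$ and $\al=s^2$. For small enough $s$, the constants $C,c$ depend only on $M,U,\Om,F$ and the ports.

\emph{Step 1. Beams.} Split $B^-$ and $B^+$ into finitely many \emph{parts}, so that each part lies in one cell and its leads use the same sequence of facets and the same port. Partition the sphere into sets $P$ of diameter at most $\al$ and measure at least $c\al^{d-1}$. For each $P$ choose $w\in P$ and partition $w^\perp$ into cubes of side $s$. The lines with directions in $P$ through one cube form a \emph{beam}. Its \emph{axis} is the line with direction $w$ through the centre of the cube. Beams with the same $P$ have equal measure, at least $c(s\al)^{d-1}$.

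Fix $\eta\in(0,1/2)$. Call a beam \emph{full} for a part if that part occupies a fraction at least $1-\eta$ of it. The diameters of the beams meeting $\A$ tend to zero, so the union of the full beams of a part converges to that part in measure. Since $B^\pm$ are balanced, we can pair full beams of $B^-$ with full beams of $B^+$ having the same $P$ and the same cell, leaving out measure $o(1)$. There are at most $C\kappa(s\al)^{1-d}$ pairs.

For each pair, reflect the two axes in the hyperplanes used by the corresponding leads. This gives an entry chord and an exit chord in ports, both passing within $Cs$ of the cores.

\emph{Step 2. Random routes.} Any two points $x,x'$ of the ports are joined by an $\Om$-chain $x,z_1,\dots,z_J,x'$, $J\ge2$, whose edges are pairwise nonparallel and whose first and last edges avoid $F$. To get one, add short edges at the ends and perturb the inner vertices. These properties persist when all the vertices move by at most $3r$, for some $r>0$ less than half the radius of every port. By compactness, we can fix finitely many such chains, each with its $r$, so that any $x,x'$ are within $r$ of the ends of one of them.

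For a pair of beams, let $x,x'$ be the midpoints of the two chords and take a corresponding chain. Independently and uniformly choose points $\xi,\xi'$ on the chords within $r$ of $x,x'$, and points $\zeta_j\in B(z_j,r)$. Reflections at the vertices of $\xi,\zeta_1,\dots,\zeta_J,\xi'$, together with those of the leads, take the first axis to the second. The resulting holonomy fixes $w$. To make it the identity, we must insert on the edge $\zeta_1\zeta_2$ an orthogonal map $g$ that fixes the direction $u$ of this edge.

Let $R_n$ denote the reflection with unit normal $n$. Write $g=R_{n_1}\cdots R_{n_t}$, where $n_i\perp u$ and $t\le d-1$. Choose a unit vector $n\perp u$ uniformly subject to $|\langle n,n_i\rangle|\ge c$ for all $i$, where $c=c(d)$ is so small that at least half of the sphere is allowed. Then
$$
g=R_n\,R_{R_nn_1}\cdots R_{R_nn_t}\,R_n .
$$
Each normal in this product has bounded density on the unit sphere of $u^\perp$. This is trivial for $d=2$. For $d\ge3$, the map $n\mapsto R_nn_i$ is at most two-to-one on the allowed set and has Jacobian $2^{d-2}|\langle n,n_i\rangle|^{d-3}$.

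We realize each factor $R_e$ by the classical three-mirror image rotator. Replace a short segment of $\zeta_1\zeta_2$ with the other two sides of an isosceles triangle in the plane of $u$ and $e$. The product of the three new linear reflections fixes $u$, reverses the orientation of this plane, and is the identity on its orthogonal complement. It therefore equals $R_e$. Use disjoint segments near $\zeta_1$ whose ends divide the edge in fixed ratios. Choose the base angles independently and uniformly in $[\beta,2\beta]$, with $\beta$ small and fixed.

The resulting $\Om$-chain is the \emph{route} of the pair. Its number of vertices is bounded by some $k$, its turning angles are bounded below, and its directions lie in a fixed compact subset of $\Om$. Any two of its edges are either uniformly nonparallel or a uniformly positive distance apart. Call the first and last edges \emph{terminal}, and the others \emph{inner}. By construction:
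\begin{itemize}
\item the line of each inner edge has density at most $C$ with respect to $\mu$;
\item given $\xi$ and $\xi'$, the direction of each terminal edge has density at most $C$.
\end{itemize}
For a side of a triangle the first assertion holds because its endpoint on $\zeta_1\zeta_2$ has bounded density and, given $\xi,\xi'$ and all the $\zeta_j$, so has its direction. Routes of different pairs are chosen independently.

\emph{Step 3. Paths.} The composition of all the affine reflections of a pair is now a translation taking the first axis to the second. Its length stays bounded as $s\to0$. So it maps the first beam onto the second up to a fraction $O(\al/s)=O(s)$. Keep the lines that lie in the first beam and its part, and whose images lie in the second beam and its part. They form a fraction at least $1-2\eta-O(s)$ of the beam.

Reflect these lines in the hyperplanes of the pair. This gives paths of the required form, whose middle portions stay within $Cs$ of the route in position and within $\al$ in direction. The legs on leads do not overlap each other, and they cannot overlap middle legs, whose directions lie in $\Om$. Middle legs belonging to the same pair do not overlap either. It remains to avoid $N$ and to prevent overlaps between different pairs.

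\emph{Step 4. Choosing the routes.} A route is \emph{blocked} if it passes within $Cs$ of $N$. Only an inner edge can do so, and the probability is at most $C\kappa+o(1)$. Two routes \emph{conflict} if they have edges within distance $Cs$ whose directions agree up to sign within $2\al$.

Fix one route. For each other route, a conflict involving an inner edge has probability at most $C(s\al)^{d-1}$. The sum of these probabilities is at most $C\kappa$.

Now consider two terminal edges, and condition on their ends $\xi,\tilde\xi$ in the ports. For a conflict, the line of the first edge must pass within $Cs$ of $\tilde\xi$, and the second direction must agree with the first. The probability is at most
$$
C(s\al)^{d-1}\bigl(s+|\xi-\tilde\xi|\bigr)^{1-d}.
$$
Let $\lambda$ be $(s\al)^{d-1}$ times the sum of the distributions of all the points $\xi,\xi'$. Its mass is at most $C\kappa$. We claim that a ball of radius $\rho\ge s$ has $\lambda$-measure at most $C\rho^d$. Each distribution gives it mass at most $C\rho$. If a chord meets the ball, the last lines of the leads in its beam form a set of measure at least $c(s\al)^{d-1}$, and they all meet the concentric ball of radius $C\rho$. For a given port these sets are disjoint, because leads do not overlap. So at most $C\rho^{d-1}(s\al)^{1-d}$ chords meet the ball, which proves the claim. Taking $\rho=\kappa^{1/d}$, we obtain
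$$
\int\bigl(s+|\xi-\tilde\xi|\bigr)^{1-d}\,d\lambda(\tilde\xi)\le C\rho+C\kappa\rho^{1-d}\le C\kappa^{1/d}.
$$

Hence, for small $\kappa$ and then small $s$, the probabilities of all the bad events involving a given route sum to at most $1/8$. We apply the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}. It says that finitely many events $E$ can all be avoided if there are numbers $x_E\in[0,1)$ with $\mathbb P(E)\le x_E\prod(1-x_{E'})$, the product being taken over the neighbours of $E$ in a dependency graph. Each of our events involves at most two routes. With $x_E=2\mathbb P(E)$ the product is therefore at least $1/2$, and the lemma applies. So the routes can be chosen with no blocking and no conflicts. Taking $\eta$ and $s$ small finishes the proof.
\end{proof}

\subsection{The inductive step}\label{s:step}

From now on the cells have boundaries of measure zero, and $\A\cap\A^*=\emptyset$. A path is \emph{good} if it avoids $K$, has identity holonomy, and its incoming and outgoing lines lie in the same cell. For a scheme of good paths, the sets of incoming and outgoing lines are balanced, because in each direction they are related by a bijective piecewise translation. Their complements in $\A$ are then balanced too.

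A \emph{stage} $(M,F,U,\Om,m)$ consists of a finite body $M$ with $K$ as one of its boxes, a bounded open set $U$ with finitely many components that is $\Om$-linked over $M$, a compact set $F\subset U$, and an integer $m$, subject to the following condition.
\begin{quote}
(S) For every $\ve>0$ there is a scheme over $M$ of measure greater than $\mu(\A)-\ve$ whose paths are good, have at most $m$ vertices, have all their virtual vertices in $F$, and have no directions in $\Om$.
\end{quote}
A path coincides with a ray until it first meets $F$. So (S) has the following consequence.
\begin{quote}
(S$'$) Almost every ray of $M$ from $\A\cup\A^*$, followed until it first meets $F$, is regular, makes at most $m$ reflections, avoids $K$, and has no directions in $\Om$. If it never meets $F$, then it or its reverse is good.
\end{quote}

\begin{proposition}\label{p:step}
For every stage $(M,F,U,\Om,m)$ and every $\theta>0$ there is a stage $(M',F',U',\Om',m')$ such that $M'$ is obtained from $M$ by adding boxes in $U$, and
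$$
\overline{U'}\subset U\setminus M',\qquad \Phi_{M'}(\overline{U'})<\theta .
$$
\end{proposition}

\begin{proof}
Take $\Om_1,\Om_2,\Om_3$ from Lemma~\ref{l:link}(a), and $\delta>0$ with $F_{3\delta}\subset U$. Choose finitely many ports of radius $\delta/4$, centred on the set $\{x:\dist(x,F)=2\delta\}$, whose cores cover this set. Let $\kappa_1,k_1$ be given by Lemma~\ref{l:route} for $M,U,\Om_1,F_\delta$ and these ports. Take $0<a<\kappa_1$. The constants $C$ below do not depend on $a$.

\emph{Step 1. The new mirrors.} For a finite body $N\subset F_\delta$, put $M'=M\cup N$. Let $\G$ be the family of all regular good rays of $M'$ with at most $m$ reflections and no directions in the closure of $\Om_1\cup\Om_2\cup\Om_3$. By (S) and Lemma~\ref{l:real}, we can choose $N$ so that $\mu(\G)>\mu(\A)-a$ and the shadow of $N$ in the directions of $\Om$ has measure less than $a$.

Overlapping rays either coincide or are reverses of each other, and the reverse of a good ray starts in $\A^*$. So $\G$ is a scheme. Its incoming and outgoing lines form open sets. Their complements $B^-,B^+$ in $\A$ are balanced, and the closures of $B^\pm$ have measure less than $a$.

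By (S$'$), almost every ray of $M$ from $B^-\cup(B^+)^*$ reaches $F_\delta$, since otherwise it or its reverse would belong to $\G$. Follow such a ray until it first comes to distance $2\delta$ from $F$, and then to the end of its chord in a port whose core contains that point. This defines a lead. It has at most $m$ reflections, avoids $K$, has no directions in $\Om$, and stays at distance at least $\delta/2$ from $F_\delta$. These leads are parts of rays of $M'$ that are neither in $\G$ nor reverses of rays in $\G$, so they do not overlap $\G$. Moreover,
\begin{quote}
$(**)$ a lead does not overlap any initial part of another ray of $M$, provided that this part avoids $F_\delta$.
\end{quote}
Indeed, an overlap with the same orientation would force the rays to coincide. With opposite orientations, the two parts would make up the whole ray of the lead, which does meet $F_\delta$. For the same reason a lead does not overlap itself.

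\emph{Step 2. Smaller ports.} The last line of a lead is the image of its first line under one of finitely many isometries, determined by $M$ and $m$. So the last lines of the leads ending in a given port lie in a compact set of measure at most $Ca$. Apply Lemma~\ref{l:cover} in each port. We obtain \emph{new ports}, whose union $E$ satisfies $\Phi_{M'}(E)\le Ca$, such that every lead can be shortened to a lead ending in a new port.

By Lemma~\ref{l:link}(b,c), there is an open set $W\supset E$ with finitely many components, $\Om_2$-linked over $M'$, such that
$$
\overline W\subset U\setminus N,\qquad \Phi_{M'}(\overline W)\le Ca .
$$
Let $\kappa_2,k_2$ be given by Lemma~\ref{l:route} for $M',W,\Om_2$, the empty compact set, and the new ports. The number $\kappa_2$ may be much smaller than $a$, so most of $B^-$ has to be treated separately.

\emph{Step 3. Most of the remaining rays.} Lemma~\ref{l:route}, applied with the old ports and $\Om_1$, gives a scheme $\Sc$ of good paths over $M'$ from $B^-$ to $B^+$ with $\mu(\Sc)>\mu(B^-)-\kappa_2/2$. Discarding a small set, we may assume that the lengths of its legs are bounded below. The union $\G\cup\Sc$ is a scheme, and $\tau(\G\cup\Sc)\le k_1a$. Apply Lemma~\ref{l:real} to it, with a small error $\ve$. This gives a finite body $N'\subset U\setminus N$ with $\Phi_{M'}(N')\le Ca$.

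We do not add $N'$ to the body. Instead, we take the good rays of $M'\cup N'$ that follow paths of $\Sc$, and regard them as paths over $M'$ with virtual vertices in $N'$. Delete those that overlap $\G$, and call the remaining scheme $\Sc'$.

The deleted set is small. Indeed, only rays of $\G$ that meet $N'$ can be involved in an overlap. They have measure at most $\ve$, so their legs lie on a set of lines of measure at most $2(m+1)\ve$. The legs of the new paths do not overlap, and their lengths are bounded below independently of $\ve$. Hence a line carries a bounded number of them, and the deleted measure is $O(\ve)$. Also, since the cells are open, the measure of the rays that follow paths of $\Sc$ without being good tends to zero with $\ve$. So for small $\ve$ we have $\mu(\Sc')>\mu(B^-)-\kappa_2$.

\emph{Step 4. The rest.} Let $B_1^\pm\subset B^\pm$ be the complements in $\A$ of the incoming and outgoing lines of the scheme $\G\cup\Sc'$. They are balanced and have measure less than $\kappa_2$. Their leads do not overlap $\Sc'$: the middle legs of $\Sc'$ have directions in $\Om_1$, and $(**)$ applies to its initial and reversed final portions.

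Apply Lemma~\ref{l:route} to $B_1^\pm$, with the new ports and $\Om_2$. The new chains do not overlap $\G\cup\Sc'$, which has no directions in $\Om_2$. Thus $\G\cup\Sc'$ extends to schemes of good paths with measure arbitrarily close to $\mu(\A)$. This proves (S) for
$$
F'=N'\cup\overline W,\qquad \Om'=\Om_3,\qquad m'=2m+\max(k_1,k_2).
$$
Finally, Lemma~\ref{l:link}(b,c) gives an $\Om_3$-linked neighbourhood $U'$ of $F'$ with finitely many components, such that $\overline{U'}\subset U\setminus N$ and $\Phi_{M'}(\overline{U'})\le Ca$. It suffices to take $a<\theta/C$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{t2}}\label{s:limit}

Choose two disjoint pairs of opposite open caps, $\Om$ and $\tilde\Om$, whose closures miss $\Sigma$. Let $W=\{1/2<|x|<3/2\}$. Choose ports of radius $1/4$, centred on the unit sphere, whose cores cover it. Let $\kappa,k$ be given by Lemma~\ref{l:route} for the empty body, $W$, $\tilde\Om$, the compact set $B(0,1/4)$, and these ports. The number $\kappa$ depends only on $\Sigma$. After a translation and a homothety, which also rescales $\ve_0$, we may assume that $K$ is centred at the origin, has a size depending only on $\Sigma$, lies in $B(0,1/4)$, and satisfies $\mu(\sh K)\le\kappa$.

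Choose cells of diameter less than $\ve_0$ that fill, up to measure zero, the set
$$
\{(v,y):\ v_d>0,\ \ v\notin\overline{\Om\cup\tilde\Om},\ \ |y|<2\}.
$$
Let $B^-=B^+$ consist of the lines of $\A$ that meet $K$. These lines and their reverses have straight leads, ending in ports where they first cross the unit sphere, and these leads do not overlap. Apply Lemma~\ref{l:route} with $N=K$, and add the remaining lines of $\A$ as paths without vertices. This shows that
$$
\bigl(K,\ \overline W,\ \{1/3<|x|<2\},\ \Om,\ k\bigr)
$$
is a stage.

Starting from it, Proposition~\ref{p:step} gives stages $(M_n,F_n,U_n,\dots)$ with $\Phi_{M_n}(\overline{U_n})\to0$. Put
$$
Z=\bigcap_n\overline{U_n},\qquad D=Z\cup\bigcup_nM_n=\bigcap_n\bigl(M_n\cup\overline{U_n}\bigr).
$$
The set $D$ is compact and lies in $\{|x|<2\}$. Its boxes are locally finite outside $Z$, and $\mu(\sh Z)=0$.

The measure of the rays of $M_n$ meeting $\overline{U_n}$ tends to zero. So for almost every incoming line there is $n$ such that the ray of $M_n$ is regular and avoids $\overline{U_n}$. It is then also the ray of $D$. Hence $D$ is a fractal body and, by (S$'$), almost every ray from $\A$ is good.

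The outgoing lines of these rays fill $\A$ up to measure zero, since scattering is injective and preserves $\mu$. By reversibility, the conclusion of the theorem also holds for almost every ray from $\A^*$. Rays with $|y|\ge2$ miss $D$. Finally, by Fubini's theorem, for almost every $v\in\Sigma$ we have $v^+=v$ for almost all $y$. The map $y\mapsto y^+$ is an injective piecewise translation with countably many pieces, so it preserves measure. Theorem~\ref{t2} is proved.

\section{Notes on corner reflectors and proof of Theorem \ref{t3}}\label{s:retro}

\subsection{Notes on corner reflectors}

An ordinary corner reflector reverses only those rays that strike all its faces. Lemma~\ref{l:real} allows us to remove nearly all of this loss.

\begin{lemma}\label{l:corner}
Let $q$ be a tile with one side marked, and let $\eta>0$. There is a finite body in $q_\eta$ with the following property. Outside a set of measure $\eta$, each line arriving at a point $x\in q$ from the marked side gives a regular ray with holonomy $-I$ and exactly $d$ reflections, all within $\eta$ of $x$.
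\end{lemma}

\begin{proof}
Let $q$ be a coordinate cube in $\{x_d=0\}$. Discard the directions with $\min_i|v_i|<c$, where $c$ is small, and divide $q$ into cubes of side $h\ll c\eta$. Consider a line arriving at an interior point $x$ of a small cube with centre $z$. Reflect it in the $d$ coordinate hyperplanes through $z$, in the order in which it meets them. For almost every line this gives a path with holonomy $-I$ and $d$ virtual vertices, all within $Ch/c$ of $x$.

This path is a billiard trajectory in an orthant with vertex $z$. The line of each leg crosses the same small cube, because this cube is invariant under the reflections. Thus any segment of the path determines $z$, and then determines the path up to orientation. The reversed path is the one that arrives at $2z-x$ in the same direction. So the paths with $x_1>z_1$ form a scheme over the empty body.

Apply Lemma~\ref{l:real} with a small error. This treats nearly all the lines with $x_1>z_1$. The reverses of the resulting rays have the same total measure, and their incoming lines lie in a small neighbourhood of the other half, $x_1<z_1$. They therefore cover that half up to a set of small measure.
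\end{proof}

\subsection{Proof of Theorem \ref{t3}}

Call a regular ray \emph{correct} if it misses the body or has holonomy $-I$. We consider quadruples $(M,F,U,m)$, where $M$ is a finite body, $U$ is a bounded open set disjoint from $M$, the set $F\subset U$ is compact, and the following holds.
\begin{quote}
(R) Almost every ray of $M$ either reaches $F$ after at most $m$ reflections, or is correct and has at most $m$ reflections.
\end{quote}
To start, take $M=K$ and $m=0$. Let $F$ be the boundary of a slightly larger cube, and let $U\subset O\setminus K$ be a small neighbourhood of $F$. We show that any such quadruple can be replaced with another one satisfying the conclusions of Proposition~\ref{p:step}.

Enlarge $F$ inside $U$ to a finite union of closed cubes of a grid. This preserves (R). Choose $\delta$ and the ports as in the proof of Proposition~\ref{p:step}, and let $a>0$. Slightly shrink each grid facet lying on $\partial F$, mark its outer side, and apply Lemma~\ref{l:corner}. For small $\eta$ the resulting bodies are disjoint, and their union $N$ lies in $F_\delta$. Put $M'=M\cup N$ and $m'=2m+d$.

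Almost every ray of $M$ that meets $F$ first does so transversally, at an interior point of one of these facets. Make the shrinking small, and then $\eta$ small. Outside a set of arbitrarily small measure, such a ray is turned back by $N$ near that point. By the stability of regular reflections, it then visits the same facets of $M$ in reverse order and escapes. If $g$ is the holonomy of its initial part, its total holonomy is $g^{-1}(-I)g=-I$. Almost all rays of $M$ that avoid $F$ are correct, and all but a set of small measure avoid $N$ as well.

Let $B$ be the set of lines that do not give a correct ray of $M'$ with at most $m'$ reflections. We have shown that $N$ can be chosen with $\mu(B)<a$. The set $B$ is compact, since it is bounded and its complement is open. By (R), almost every ray of $M$ from $B$ reaches $F_\delta$ after at most $m$ reflections. Before doing so it crosses the core of a port, along the image of its incoming line under one of finitely many isometries determined by $M$ and $m$.

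As in Step~2 of Proposition~\ref{p:step}, Lemma~\ref{l:cover} gives a finite union $F'$ of balls in the ports that meets all these initial parts and satisfies $\Phi_{M'}(F')\le Ca$, with $C$ independent of $a$. Thus (R) holds for $M',F',m'$. Let $U'$ be a small neighbourhood of $F'$. Then $\overline{U'}\subset U\setminus M'$, and $\Phi_{M'}(\overline{U'})$ is as small as we wish.

Iterate this step and define $D$ as in Section~\ref{s:limit}. It is a fractal body with $K\subset D\subset O$. Almost every ray of $D$ is, for some $n$, a ray of $M_n$ avoiding $\overline{U_n}$, and so is correct by (R). If it hits $D$, its holonomy is $-I$. Theorem~\ref{t3} is proved.

\section*{Appendix}

We prove Lemma~\ref{l:blind} using sums of vectors with slowly turning directions. Similar sums appear in the Kakeya constructions of Sawyer \cite{Sa} and Keich \cite{Ke}.

First we treat a neighbourhood of one direction in $V$. Choose orthonormal coordinates so that this direction is $e_1$ and the hyperplane missing $P$ is $\{x_2=0\}$. Take $\gamma>0$ with $|u_2|\ge4\gamma$ for all $u\in P$. Our neighbourhood is
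$$
V_0=\{v:\ v_1\ge1/2,\ |v_2|\le\gamma v_1\}.
$$
Let $n$ be a large multiple of $4$. Put $q=1-3/n$ in case (a) and $q=1+3/n$ in case (b), and set
$$
p_j=2\gamma(2j/n-1),\qquad a_j=(q/2)^j(e_1+p_je_2),\qquad j=1,\dots,n .
$$
Let $X_n$ consist of the points $\sum\pm a_j+z$, where $z$ runs over $2^{-n}\mathbb Z^{d-2}\cap[-L,L]^{d-2}$ in the last $d-2$ coordinates and $L=L(\gamma)$ is large. The sets $X_n$ are uniformly bounded. The function $f_u(x)=u_2x_1-u_1x_2$ is constant on lines with direction $u$, and
$$
t_j:=|f_u(a_j)|=(q/2)^j\,|u_2-p_ju_1| .
$$

\emph{Directions in $V_0$.} For $u\in V_0$ there is an index $i\le3n/4$ with $|u_2-p_iu_1|\le C/n$. Then $\sum_{j>i}t_j\le C2^{-i}/n$, so $f_u(X_n)$ is covered by $2^i$ intervals of length $C2^{-i}/n$. For any fixed $\Lambda$, the values of $f_u$ on the $\Lambda2^{-n}$-neighbourhood of $X_n$ therefore form a set of length at most $C(1/n+\Lambda2^{-n/4})$. Hence the measure of the shadow of this neighbourhood in the directions of $V_0$ tends to zero.

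\emph{Directions in $P$.} For $u\in P$ we have $|u_2-p_ju_1|\ge2\gamma$. So $c2^{-j}\le t_j\le C2^{-j}$, and $t_{j+1}/t_j$ lies between $(q/2)(1-2/n)$ and $(q/2)(1+2/n)$.

In case (a) this gives $t_{j+1}\le t_j/2$, so $t_j\ge t_n+\sum_{i>j}t_i$. Different choices of signs give values of $f_u$ that differ by at least $2t_n$. Two points with the same signs differ by a vector $z\perp e_2$, whose distance from $\R u$ is at least $4\gamma|z|\ge4\gamma2^{-n}$. Thus no line with direction $u$ meets two of the balls of radius $c2^{-n}$ centred at $X_n$. There are at least $2^{n(d-1)}$ such balls.

In case (b) we have $t_{j+1}\ge t_j/2$, so $t_j\le t_n+\sum_{i>j}t_i$. By induction, the gaps between consecutive sums $\sum\pm t_j$ are at most $2t_n$. On a line with direction $u$ passing within $\gamma$ of the origin, $|f_u|\le\gamma\le t_1$. So there is $x=\sum\pm a_j$ with $f_u(x)$ within $t_n$ of this value. The point of the line with second coordinate $x_2$ has first coordinate within $C2^{-n}$ of $x_1$, and its norm is at most $L$ if $L$ is large. Hence the line passes within $C2^{-n}$ of $X_n$, and we take the balls of radius $2C2^{-n}$ centred at $X_n$.

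A fixed rescaling puts either family in the unit ball. For general $V$, cover $V$ by finitely many such neighbourhoods and apply the corresponding constructions one after another.

In case (a), replace each ball with a homothetic copy of the next family inside it. The separation property persists, and the constants $c$ multiply. In case (b), replace each ball of radius $r$ with a concentric copy of the next family scaled by $r/c$, where $c$ is the constant of that family. This copy catches all lines with directions in $P$ that meet the old ball. All later descendants of a ball lie in its enlargement by a fixed factor, which is allowed for by the arbitrary constant $\Lambda$ above.

Choose each parameter $n$ large after the preceding families have been fixed. Then the total shadow in the directions of $V$ is as small as we wish, while the constant $c$ stays fixed. One more fixed rescaling completes the proof.

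\end{document}
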